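\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\field}{\mathbb{F}}
\newcommand{\gauss}{\mathbb{Z}[\sqrt{-1}]}
\newcommand{\bt}{\mathbf{t}}

\title{Sharp bounds for the Erd\H{o}s-Gy\'arf\'as problem\\ in complete multipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(G,H,q)$ be the least number of colors in an edge-coloring of $G$ under which every copy of $H$ receives at least $q$ colors. For $G=K_n$ and $H=K_p$, polynomial growth begins at $q=p$, where Erd\H{o}s and Gy\'arf\'as proved a lower bound of order $n^{1/(p-2)}$. Whether this exponent is correct for all $p$ is an open problem.

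We solve a multipartite analogue of this problem for every $p$. Let $H$ be $K_p$ with a nonempty matching removed, let $k$ be its chromatic number, and let $G$ be the complete $k$-partite graph with parts of size $n$. Polynomial growth now begins at $q=\binom{k}{2}+1$, and we prove that $f(G,H,q)=\Theta(n^{1/(p-2)})$ there. For $H=K_{2,\ldots,2}$ the exponent is $1/(2k-2)$, while the Local Lemma gives $4/(3k)$. The construction reduces Hermitian products of short Gaussian integer vectors modulo a prime ideal, which avoids the isotropic vectors that limit dot product colorings. We also show that, because of such vectors, splitting the dot product coloring of Cameron and Heath cannot give the exponent $1/(p-2)$ in $K_n$ for any $p\geq 8$.
\end{abstract}

\section{Introduction}

Let $G$ and $H$ be graphs and let $1\leq q\leq |E(H)|$. We write $f(G,H,q)$ for the least number of colors in an edge-coloring of $G$ under which no copy of $H$ has fewer than $q$ colors. For $G=K_n$ and $H=K_p$, such a coloring is called a \emph{$(p,q)$-coloring} and the minimum is denoted by $f(n,p,q)$.

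Erd\H{o}s and Gy\'arf\'as \cite{EG} proved that
\[n^{\frac{1}{p-2}}-1\leq f(n,p,p)=O\left(n^{\frac{2}{p-1}}\right),\]
and Conlon, Fox, Lee, and Sudakov \cite{CFLS} proved that $f(n,p,p-1)=n^{o(1)}$. So $q=p$ is the threshold for polynomial growth, and it remains to find the exponent at this threshold. The lower bound comes from choosing vertices greedily, and the upper bound from the Local Lemma. The greedy exponent was shown to be correct for $p=4$ by Mubayi \cite{Mubayi} and for $p=5$ by Cameron and Heath \cite{CH55}. In \cite{CH}, Cameron and Heath reduced the general problem to avoiding a family of colored cliques that they call leftover, and they used a Modified Dot Product coloring to obtain the upper bounds $n^{1/3+o(1)}$ for $p=6$ and $n^{1/4+o(1)}$ for $p=8$. They asked whether splitting the color classes of that coloring could lead to the greedy exponent $1/(p-2)$ in general.

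We do not determine the exponent of $f(n,p,p)$, and we prove no new bound on that function. We prove instead that the greedy exponent is correct, for every $p$, in the corresponding problem for complete multipartite graphs.

Let $K_k(n)$ be the complete $k$-partite graph with parts $V_1,\ldots,V_k$ of size $n$, and let $H$ be a complete $k$-partite graph. In any copy of $H$ in $K_k(n)$, no $V_i$ meets two parts of $H$. Hence each $V_i$ contains exactly one of these parts. Giving each pair $V_i,V_j$ its own color shows that $f\left(K_k(n),H,\binom{k}{2}\right)\leq\binom{k}{2}$. Asking for one more color forces polynomial growth unless $H=K_k$, and our main result gives its exact order.

\begin{theorem}\label{MainTheorem}
Let $k\geq 2$ and let $H\neq K_k$ be a complete $k$-partite graph with minimum degree $\delta$. If at most one part of $H$ has more than two vertices, then
\[f\left(K_k(n),H,\binom{k}{2}+1\right)=\Theta\left(n^{1/\delta}\right).\]
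In particular, the order is $n^{1/(p-2)}$ when $H$ is $K_p$ with a nonempty matching removed.
\end{theorem}

The copies of $H$ that have to be avoided are the following.

\begin{definition}
An edge-colored complete multipartite graph is \emph{flat} if, for any two of its parts, all of the edges between them have the same color.
\end{definition}

Thus Theorem~\ref{MainTheorem} says, for example, that the least $n$ for which every $r$-coloring of $K_k(n)$ contains a flat $K_{2,\ldots,2}$ with $k$ parts is $\Theta(r^{2k-2})$. Flat graphs also arise in the original problem. A leftover clique is built by repeatedly duplicating vertices, so it contains pairs of twins, meaning two vertices that are joined in the same color to each other vertex. Deleting the edges inside these pairs leaves a flat copy of $K_p$ minus a matching. The multipartite problem is easier because each pair is confined to its own set $V_i$, which is known in advance.

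The case $k=2$ of Theorem~\ref{MainTheorem} is the classical problem of avoiding a monochromatic star or $K_{2,t}$; see Chung and Graham \cite{CG} and Axenovich, F\"uredi, and Mubayi \cite{AFM}. For general $k$, the Local Lemma bound of \cite{AFM} gives $O(n^{4/(3k)})$ for $K_{2,\ldots,2}$, an exponent that is too large by a factor tending to $8/3$. The norm graphs of Koll\'ar, R\'onyai, and Szab\'o \cite{KRS} do give the exponent $1/\delta$, provided that $H$ has a part with more than $\delta!$ vertices. In the closely related Zarankiewicz problem, Bukh \cite{Bukh} reduced the size required of the large part to an exponential function of $\delta$. Theorem~\ref{MainTheorem} needs no large part. It shows that the greedy bound is sharp for a family of regular graphs of unbounded degree.

The same construction applies above the threshold.

\begin{theorem}\label{MoreColors}
Let $H$ be obtained from $K_p$, $p\geq 3$, by removing a matching with $a\geq 1$ edges, and let $k=p-a$. For $0\leq e\leq a-1$,
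\[f\left(K_k(n),H,\binom{k}{2}+1+e\right)=O\left(n^{\frac{1}{p-2-e}}\right),\]
and this is sharp up to a constant factor when $e\leq 1$.
\end{theorem}

We prove the upper bounds in Section~\ref{GDPsection}. If edges are colored by a dot product, then the pairs of a flat graph have pairwise orthogonal difference vectors. Over the real numbers, this bounds the number of pairs by the dimension. Over a finite field it does not, since all of the differences could be multiples of one isotropic vector. We use Gaussian integers to define a non-symmetric pairing with values in a prime field $\field_\ell$, of rank at most $d$, on a set of $\Omega(\ell^d)$ vectors with no isotropic differences. The matching lower bounds are proved in Section~\ref{LowerSection}.

Finally, in Section~\ref{SplitSection} we show that isotropic vectors are a real obstruction to the approach suggested in \cite{CH}. Let $\varphi_d$ be the Modified Dot Product coloring from that paper. It has $(q-1)^d$ vertices and $O(q)$ colors, where $q$ is an odd prime power.

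\begin{theorem}\label{NoSplitting}
Fix integers $t\geq 1$ and $d>3t$, and split each color class of $\varphi_d$ into $q^{o(1)}$ classes in any way. For $q$ sufficiently large, the result is not a $(p,p)$-coloring for any $p$ with $3\leq p\leq (d-3t+1)(t+1)$.
\end{theorem}

The exponent $1/(p-2)$ would require $d=p-2$, and taking $t=1$ rules this out for all $p\geq 8$. Taking $t=\lfloor d/6\rfloor$ rules out every $p\leq d^2/12$ when $d\geq 6$.

\section{Gaussian Dot Product coloring}\label{GDPsection}

Fix integers $k\geq 2$ and $0\leq d\leq k-1$, and a prime $\ell\equiv 1\pmod 4$. In this section, we define an edge-coloring $\gamma_{k,d}$ of a complete $k$-partite graph with parts $V_1,\ldots,V_k$, and we prove the following lemma about it.

\begin{lemma}\label{ManyColors}
Let $S_i\subseteq V_i$ for $i=1,\ldots,k$, where $a$ of these sets have two elements and the others have one. Then the edges between the sets $S_1,\ldots,S_k$ receive at least $\binom{k}{2}+a-d$ colors under $\gamma_{k,d}$.
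\end{lemma}

Several ingredients have been used before. Bilinear forms with an added coordinate from each endpoint appear in the colorings of Lazebnik and Woldar \cite{LW} and Mubayi \cite{Mubayi}. Conway, Kleidman, and Wilson \cite{CKW} reduced short lattice vectors modulo a prime to construct ovoids. The rank argument in Lemma~\ref{Triangular} is the standard triangular criterion, for which see Babai and Frankl \cite{BF}.

\subsection{The construction}

Choose $\theta\in\field_\ell$ with $\theta^2=-1$. Then
\[\rho:\gauss\rightarrow\field_\ell,\qquad \rho\left(b+c\sqrt{-1}\right)=b+c\theta,\]
is a ring homomorphism, and it restricts to reduction modulo $\ell$ on $\mathbb{Z}$. For $x,y\in\gauss^d$, let
\[\langle x,y\rangle=\rho\left(\sum_{h=1}^d\overline{x_h}\,y_h\right)=\sum_{h=1}^d\rho\left(\overline{x_h}\right)\rho(y_h),\]
where the bar denotes complex conjugation. This pairing is additive in each argument. Note that $\langle x,y\rangle=0$ does not imply $\langle y,x\rangle=0$.

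If $d\geq 1$, let $m=\left\lfloor\sqrt{\ell/(2d)}\right\rfloor$ and
\[X=\left\{b+c\sqrt{-1} \mid b,c\in\{0,1,\ldots,m\}\right\}^d.\]
If $d=0$, then $X$ consists of the empty vector alone and the pairing is zero.

For each $i$, let $V_i$ be a separate copy of $X\times\field_\ell^{k-1}$. We write its vertices as $(x,\alpha)$, where $\alpha=(\alpha_j)_{j\neq i}$ has one coordinate for each of the other parts. For $i<j$, $u=(x,\alpha)\in V_i$, and $v=(y,\beta)\in V_j$, define the \emph{value} of the edge $uv$ to be
\[g(u,v)=\langle x,y\rangle+\alpha_j+\beta_i.\]
Finally, let
\[\gamma_{k,d}(u,v)=\left(i,j,g(u,v)\right).\]

\subsection{Number of colors}\label{Count}

The coloring uses at most $\binom{k}{2}\ell$ colors. For $d\geq 1$ we have $|X|=(m+1)^{2d}\geq(\ell/(2d))^d$. Since $d<k$, it follows in all cases that
\[|V_i|\geq\left(\frac{\ell}{2k}\right)^{d+k-1}.\]
Let $n$ be large and let $L=2kn^{1/(d+k-1)}$. By the prime number theorem for arithmetic progressions, there is a prime $\ell\equiv 1\pmod 4$ between $L$ and $2L$. For this prime, each part has at least $n$ vertices. So $\gamma_{k,d}$ restricts to a coloring of $K_k(n)$ with at most $2k^3n^{1/(d+k-1)}$ colors.

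\subsection{Definitions and lemmas}

\begin{definition}
A vector $z\in\gauss^d$ is \emph{short} if $z=x'-x$ for two distinct vectors $x,x'\in X$.
\end{definition}

\begin{lemma}\label{NotIsotropic}
If $z$ is short, then $\langle z,z\rangle\neq 0$.
\end{lemma}

\begin{proof}
The real and imaginary parts of each coordinate of $z$ are at most $m$ in absolute value, and they are not all zero. Hence $\sum_h\overline{z_h}z_h$ is an integer between $1$ and $2dm^2$. We have $2dm^2\leq\ell$, and equality is impossible because $\ell$ is odd. So this integer is not divisible by $\ell$.
\end{proof}

\begin{lemma}\label{Triangular}
If $z_1,\ldots,z_s$ are short vectors such that $\langle z_i,z_j\rangle=0$ whenever $i<j$, then $s\leq d$.
\end{lemma}

\begin{proof}
The $s\times s$ matrix with entries $\langle z_i,z_j\rangle$ is triangular, and its diagonal entries are nonzero by Lemma~\ref{NotIsotropic}. So it has rank $s$ over $\field_\ell$. It is also the product of the $s\times d$ matrix with rows $\rho(\overline{z_i})$ and the $d\times s$ matrix with columns $\rho(z_j)$. Therefore $s\leq d$.
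\end{proof}

\begin{remark}
With ordinary integer vectors and the usual dot product, both lemmas would still hold, but $X$ would have only $O(\ell^{d/2})$ elements. With the exact Hermitian product in place of its image under $\rho$, the pairing would take $\Theta(\ell^2)$ values. Reduction by $\rho$ loses the symmetry of orthogonality, but Lemma~\ref{Triangular} does not need it.
\end{remark}

\subsection{Proof of Lemma~\ref{ManyColors}}

Define the \emph{excess} of a pair $\{i,j\}$ to be one less than the number of colors between $S_i$ and $S_j$, and let $E$ be the sum of all of the excesses. Different pairs use disjoint sets of colors, so the total number of colors is $\binom{k}{2}+E$. We must show that $E\geq a-d$.

Let $I$ be the set of the $a$ indices $i$ for which $|S_i|=2$. For $i\in I$, write $S_i=\{u_i,u_i'\}$ and subtract coordinatewise to get
\[u_i'-u_i=\left(z_i,(\lambda_{ij})_{j\neq i}\right),\qquad z_i\in\gauss^d,\quad\lambda_{ij}\in\field_\ell.\]
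Let $I_0=\{i\in I\mid z_i=0\}$ and $I_1=I\setminus I_0$. We treat these two sets separately.

First, let $i\in I_0$. Since $u_i\neq u_i'$, we can choose some $j\neq i$ with $\lambda_{ij}\neq 0$. We charge $i$ to the pair $\{i,j\}$. Because $z_i=0$, replacing $u_i$ with $u_i'$ adds exactly $\lambda_{ij}$ to the value of any edge to $V_j$. So a pair that is charged has excess at least 1. If $\{i,j\}$ is charged by both $i$ and $j$, then the four edges between $S_i$ and $S_j$ have values
\[c,\qquad c+\lambda_{ij},\qquad c+\lambda_{ji},\qquad c+\lambda_{ij}+\lambda_{ji}\]
for some $c$, where $\lambda_{ij}$ and $\lambda_{ji}$ are nonzero. If $\lambda_{ij}\neq\lambda_{ji}$, then the first three values are distinct. Otherwise, the first, second, and fourth are distinct because $\ell$ is odd. So a pair that is charged twice has excess at least 2. Hence the pairs that meet $I_0$ have total excess at least $|I_0|$.

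Next, let $i<j$ be elements of $I_1$. The added coordinates cancel in the alternating sum
\[g(u_i',u_j')-g(u_i',u_j)-g(u_i,u_j')+g(u_i,u_j)=\langle z_i,z_j\rangle.\]
So $\langle z_i,z_j\rangle=0$ whenever $\{i,j\}$ has excess zero. Suppose that exactly $b$ of the pairs inside $I_1$ have positive excess, and delete one index from each of them. At least $|I_1|-b$ indices remain, and their vectors $z_i$, taken in increasing order of index, satisfy the hypothesis of Lemma~\ref{Triangular}. Hence $b\geq|I_1|-d$.

No pair both meets $I_0$ and lies inside $I_1$. Therefore
\[E\geq|I_0|+b\geq|I_0|+|I_1|-d=a-d,\]
which proves the lemma.

\medskip

The upper bound in Theorem~\ref{MoreColors} follows from Lemma~\ref{ManyColors} and Section~\ref{Count} by taking $d=a-1-e$, since then $d+k-1=p-2-e$.

Now let $H$ be as in Theorem~\ref{MainTheorem}, and delete all but two vertices from a largest part. What remains is a complete $k$-partite graph that equals $K_{\delta+2}$ minus a nonempty matching. So the upper bound in Theorem~\ref{MainTheorem} follows from the case $e=0$ with $p=\delta+2$.

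\section{Lower bounds}\label{LowerSection}

Fix an edge-coloring of $K_k(n)$ with $r$ colors. We find flat subgraphs by a convexity argument in the style of K\H{o}v\'ari, S\'os, and Tur\'an \cite{KST}. We allow repeated vertices at first, and then show that they are rare.

\subsection{Definitions and lemmas}

\begin{definition}
Let $\bt=(t_1,\ldots,t_k)$ be a vector of nonnegative integers. An \emph{array of type $\bt$} is a sequence $(A_1,\ldots,A_k)$ of lists $A_i\in V_i^{t_i}$. It is \emph{flat} if, for all $i\neq j$, at most one color appears between the entries of $A_i$ and the entries of $A_j$. Let $N(\bt)$ be the number of flat arrays of type $\bt$, and let $N_{i,s}(\bt)$ be the corresponding number when $t_i$ is replaced with $s$.
\end{definition}

An array in which every list is constant is flat, so these numbers are positive.

Fix $\bt$ and $i$. Let $A$ be a flat array whose $i$th list is empty and whose other lists have the lengths given by $\bt$. Consider the vertices of $V_i$ that are joined to each nonempty list of $A$ in a single color, and partition them according to these colors. We call each nonempty block $C$ of this partition an \emph{$i$-class}, and we count blocks that come from different arrays $A$ as different classes. A nonempty list completes $A$ to a flat array exactly when all of its entries lie in one block. Therefore
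\begin{equation}\label{Moments}
N_{i,s}(\bt)=\sum_C|C|^s\qquad\text{for all }s\geq 1,
\end{equation}
where the sum is over all $i$-classes.

\begin{lemma}\label{LargeClasses}
Let $t_1,\ldots,t_k$ be positive integers with sum $T$. For each $i$, the average size of an $i$-class is at least $n/r^{T-t_i}$.
\end{lemma}

\begin{proof}
Fix $v\in V_i$, and start with the family of all $N_{i,0}(\bt)$ flat arrays whose $i$th list is empty. For each $j\neq i$ in turn, keep only those arrays in which $v$ is joined to $A_j$ in a single color.

We claim that the step for $j$ keeps at least an $r^{1-t_j}$ fraction of the current family. Fix all of the lists except $A_j$. The earlier steps impose no condition on $A_j$, so the choices of $A_j$ that give a member of the current family form a disjoint union of sets $D^{t_j}$ with $D\subseteq V_j$. Split each $D$ into $D_1,\ldots,D_r$ according to the color of the edge to $v$. By convexity, the number of lists in $D^{t_j}$ that we keep is
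\[\sum_{c=1}^r|D_c|^{t_j}\geq r^{1-t_j}|D|^{t_j},\]
which proves the claim.

Every array that survives all of the steps is still flat after $v$ is added. Summing over $v$ gives
\[N_{i,1}(\bt)\geq n\,r^{(k-1)-(T-t_i)}N_{i,0}(\bt).\]
By \eqref{Moments}, the left side is the total size of the $i$-classes. There are at most $r^{k-1}N_{i,0}(\bt)$ such classes, so the lemma follows.
\end{proof}

\begin{corollary}\label{RandomArray}
Let $t_1,\ldots,t_k$ be positive integers with sum $T$, and choose a flat array of type $\bt$ uniformly at random.
\begin{enumerate}
\item The list $A_i$ has a repeated entry with probability at most $\binom{t_i}{2}r^{T-1}/n$.
\item If $t_i=1$ and $s\geq 1$, then the $i$-class that contains the entry of $A_i$ has fewer than $s$ elements with probability at most $(s-1)r^{T-1}/n$.
\end{enumerate}
\end{corollary}

\begin{proof}
For the first statement, we may assume that $t_i\geq 2$. At most $\binom{t_i}{2}N_{i,t_i-1}(\bt)$ flat arrays have a repeated entry in $A_i$. By \eqref{Moments}, Chebyshev's sum inequality, and Lemma~\ref{LargeClasses},
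\[N(\bt)=\sum_C|C|^{t_i}\geq\frac{n}{r^{T-t_i}}\sum_C|C|^{t_i-1}\geq\frac{n}{r^{T-1}}N_{i,t_i-1}(\bt).\]

For the second statement, Lemma~\ref{LargeClasses} shows that there are at most $r^{T-1}N(\bt)/n$ classes in total. Each class with fewer than $s$ elements accounts for at most $s-1$ arrays.
\end{proof}

\subsection{Proofs of Theorems~\ref{MainTheorem} and~\ref{MoreColors}}

It remains to prove the lower bounds. Let $H=K_{s_1,\ldots,s_k}$ with $s_1\leq\cdots\leq s_k$ and $s_k\geq 2$, so that $\delta=s_1+\cdots+s_{k-1}$. Suppose that
\[n>\left(\binom{\delta}{2}+s_k-1\right)r^{\delta}.\]
Apply Corollary~\ref{RandomArray} with $\bt=(s_1,\ldots,s_{k-1},1)$, for which $T-1=\delta$. By the union bound, some flat array has no repeated entries and has a $k$-class with at least $s_k$ elements. Its first $k-1$ lists and any $s_k$ vertices from this class form a flat copy of $H$, which has at most $\binom{k}{2}$ colors. Hence
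\[f\left(K_k(n),H,\binom{k}{2}+1\right)=\Omega\left(n^{1/\delta}\right).\]
This proves Theorem~\ref{MainTheorem} and the case $e=0$ of Theorem~\ref{MoreColors}.

Now let $H$ be $K_p$ minus a matching with $a\geq 2$ edges, and suppose that $n>ar^{p-3}$. Let the first $a-2$ entries of $\bt$ be 2 and the others 1, so that $T=k+a-2=p-2$. By Corollary~\ref{RandomArray}, there is a flat array with no repeated entries such that its entries $u\in V_{k-1}$ and $v\in V_k$ both lie in classes with at least two elements. Choose $u'\neq u$ in the class of $u$ and $v'\neq v$ in the class of $v$. Adding these two vertices gives a copy of $H$ in which every edge, except possibly $u'v'$, has a color that already appears in the array. This copy has at most $\binom{k}{2}+1$ colors, which proves the case $e=1$ of Theorem~\ref{MoreColors}.

\section{Splitting the Modified Dot Product coloring}\label{SplitSection}

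The coloring $\varphi_d$ of \cite{CH} is defined on the complete graph with vertex set $(\field_q^*)^d$. We need only two of its properties, both immediate from its definition. It uses at most $(3d+1)q$ colors. Also, the color of $xy$ is determined by the dot products $x\cdot x$, $x\cdot y$, and $y\cdot y$, the first index $i$ with $x_i\neq y_i$, and the entries $x_i$ and $y_i$.

A splitting of $\varphi_d$ is a product $\varphi_d\times\chi$, where $\chi$ is an edge-coloring with $q^{o(1)}$ colors. Throughout this section, $d$ and $t$ are fixed and $q\rightarrow\infty$.

\subsection{Definitions and lemmas}

The following is the definition of a leftover structure from \cite{CH}, without the requirement that the colors be distinct.

\begin{definition}
A set of vertices is \emph{nested} if it is a single vertex, or if it is the disjoint union of two nested sets with only one color of $\varphi_d\times\chi$ between them.
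\end{definition}

By induction, a nested set of $p$ vertices contains at most $p-1$ colors, and each of its nonempty subsets is nested. So it suffices to find a nested set with $(d-3t+1)(t+1)$ vertices.

\begin{lemma}\label{OneBlock}
Let $U$ be a set of vertices with $q^{t-o(1)}\leq|U|\leq q^t$. Then $U$ contains a nested set of $t+1$ vertices. Moreover, if $W$ is a nonempty set of vertices disjoint from $U$, then the nested set can be chosen so that it is completely joined, in one color of $\chi$, to at least $q^{-o(1)}|W|$ vertices of $W$.
\end{lemma}

\begin{proof}
For the first statement, choose a vertex and pass to its largest monochromatic neighborhood under $\varphi_d\times\chi$, and do this $t-1$ times. There are at most $q^{1+o(1)}$ colors, so at least $q^{1-o(1)}\geq 2$ vertices remain. Any two of them, together with the chosen vertices, form a nested set.

For the second statement, we use dependent random choice \cite{FS}. Some color of $\chi$ forms a bipartite graph between $U$ and $W$ with density $\sigma\geq q^{-o(1)}$. Let the integer $s$ tend to infinity slowly enough that $\sigma^s\geq q^{-o(1)}$, and let $\eta=q^{-t(t+1)/s}$. Call a $(t+1)$-subset of $U$ \emph{bad} if it has fewer than $\eta|W|$ common neighbors in this graph.

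Pick $s$ vertices of $W$ independently and uniformly at random, and let $U'\subseteq U$ be their common neighborhood. The expected size of $U'$ is at least $\sigma^s|U|$ by convexity, and the expected number of bad subsets of $U'$ is at most $|U|^{t+1}\eta^s\leq 1$. So for some choice, deleting one vertex from each bad subset of $U'$ leaves at least $\sigma^s|U|-1\geq q^{t-o(1)}$ vertices. By the first statement, these vertices contain a nested set of size $t+1$. This set is not bad, and $\eta=q^{-o(1)}$.
\end{proof}

\subsection{Proof of Theorem~\ref{NoSplitting}}

The conic $w_1^2+w_2^2+w_3^2=0$ has $q+1$ points in the projective plane over $\field_q$, and at most six of them have a zero coordinate. So for $q\geq 7$ there is a vector $w\in(\field_q^*)^3$ with $w\cdot w=0$. For each $x\in(\field_q^*)^{d-3t}$, define the fiber
\[F_x=\left\{(x,\lambda_1w,\ldots,\lambda_tw)\mid\lambda_1,\ldots,\lambda_t\in\field_q^*\right\}\subseteq(\field_q^*)^d.\]
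The dot product of a vector in $F_x$ with a vector in $F_y$ is $x\cdot y$. If $x\neq y$, then the first difference between these two vectors is the first difference between $x$ and $y$. So $\varphi_d$ is constant on the edges between any two distinct fibers.

We prove the following claim by induction on $b=0,\ldots,d-3t$. Suppose that $B\subseteq(\field_q^*)^{d-3t}$ is nonempty with $|B|\geq q^{b-o(1)}$, and that for each $x\in B$ we have a set $U_x\subseteq F_x$, where $\min_x|U_x|\geq q^{t-o(1)}$. Then the union of the sets $U_x$ contains a nested set of $(b+1)(t+1)$ vertices.

The case $b=0$ is the first statement of Lemma~\ref{OneBlock}. So let $b\geq 1$ and fix $x\in B$. By the pigeonhole principle, there is a nonempty set $B'\subseteq B\setminus\{x\}$ with $|B'|\geq q^{b-1-o(1)}$ such that $\varphi_d$ is constant between $U_x$ and $W=\bigcup_{y\in B'}U_y$. Lemma~\ref{OneBlock} gives a nested set $S\subseteq U_x$ of size $t+1$ and a set $W'\subseteq W$ such that $\varphi_d\times\chi$ is constant between $S$ and $W'$, and
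\[|W'|\geq q^{t-o(1)}|B'|.\]

Discard each $y\in B'$ whose fiber contains fewer than $|W'|/(2|B'|)$ vertices of $W'$. At least half of $W'$ remains, and a fiber has at most $q^t$ vertices. So at least $q^{-o(1)}|B'|$ fibers remain, and each contains at least $q^{t-o(1)}$ vertices of $W'$. By induction, $W'$ contains a nested set of $b(t+1)$ vertices. Its union with $S$ is nested, which proves the claim.

Theorem~\ref{NoSplitting} follows by taking $b=d-3t$, $B=(\field_q^*)^{d-3t}$, and $U_x=F_x$.

\section{Conclusion}

Two things prevent the proof of Theorem~\ref{MainTheorem} from giving $f(n,p,p)=n^{1/(p-2)+o(1)}$. First, the coordinates $\alpha_j$ rely on a partition that separates different pairs of twins while keeping each pair together, and $K_n$ comes with no such partition. Second, Lemma~\ref{NotIsotropic} controls only one difference vector at a time. The larger pieces of a leftover clique lead to Gram determinants of several short vectors. Even when such a determinant is a positive integer, it can be larger than $\ell$ and so can vanish in $\field_\ell$.

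The lower bound $\Omega(n^{1/\delta})$ from Section~\ref{LowerSection} holds for every complete $k$-partite graph $H\neq K_k$, and it is natural to ask whether it is always sharp. For $k=2$, a positive answer would show that the K\H{o}v\'ari-S\'os-Tur\'an bound has the correct order for all complete bipartite graphs. The graphs $K_{2,3,3}$ and $K_{3,3,3}$, where the exponents would be $1/5$ and $1/6$, may be more accessible.

\end{document}
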